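\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\dd{\,\mathrm{d}}
\newcommand\one{\mathbf{1}}

\begin{document}
\title{A Kruskal--Katona theorem for tournament profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linial and Morgenstern determined the maximum density of transitive $4$-vertex subtournaments
in a large tournament with a given density of transitive triples, and
they asked how the densities of larger transitive tournaments are related.
We determine this maximum for transitive subtournaments of every order $k$ and for every density of triples.
A single one-parameter family of tournament limits is extremal for all $k$ at once, and
for $k\ge 5$, unlike for $k=4$, there are no other extremal limits.
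\end{abstract}

\section{Introduction}
\label{sec:intro}

Many classical results of extremal combinatorics describe a part of the boundary of a region of feasible substructure densities.
The best understood example is the region of densities of $K_2$ and $K_k$ in large graphs.
Its upper boundary is given by the Kruskal--Katona Theorem~\cite{Kat68,Kru63}, and
its lower boundary by the theorems of Razborov~\cite{Raz08}, Nikiforov~\cite{Nik11} and Reiher~\cite{Rei16}.
Much less is known for tournaments.
Kr\'al', Lamaison, Prorok and Shu~\cite{KraLPS23} found the dimension of the region of $k$-vertex tournament profiles for every $k$,
a counterpart of a theorem of Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79} on graphs.
Results on the shape of this region, however, mostly concern
either the extreme values of a single density~\cite{CorR17,FanH26,GrzKLV23}
or tournaments with three and four vertices~\cite{ChaGKN20,LinM16}.
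We prove a sharp relation between two densities that is valid for every order $k$:
the tournament analogue of the density form of the Kruskal--Katona Theorem.

The role of cliques is played by transitive tournaments.
We work with tournamentons, the limits of large tournaments (see Subsection~\ref{subsec:lim}), and
we write $\tau_k(W)$ for the probability that $k$ random vertices of a tournamenton $W$ induce a transitive tournament.
The density $\tau_3(W)$ ranges over the interval $[3/4,1]$, as shown by Kendall and Babington Smith~\cite{KenB40}, and
$1-\tau_3(W)$ is the probability that a random triple is a cyclic triangle.
Linial and Morgenstern~\cite{LinM16} began the study of the feasible pairs $(\tau_3,\tau_4)$ and found the upper boundary.

\begin{theorem}[Linial and Morgenstern~\cite{LinM16}]
\label{thm:four}
Every tournamenton $W$ satisfies $\tau_4(W)\le 2\tau_3(W)-1$, and
the bound is attained for every value of $\tau_3(W)$ in $[3/4,1]$.
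\end{theorem}

\noindent They also conjectured the lower boundary, a part of which was confirmed by Chan, Grzesik, Kr\'al' and Noel~\cite{ChaGKN20}, and
they asked for the relations between the densities of larger transitive tournaments.

Theorem~\ref{thm:four} follows from a linear identity between $4$-vertex densities.
It is tight for all limits of \emph{locally transitive} tournaments,
i.e., those in which all in-neighborhoods and out-neighborhoods are transitive.
For larger $k$, two simple bounds are available, and neither is close to the truth.
The Kruskal--Katona Theorem gives $\tau_k\le\tau_3^{k/3}$,
which is about $0.91^k$ for $\tau_3=3/4$, while the actual maximum is then $k2^{1-k}$.
One can also bound $\tau_k$ by the probability that $k$ random vertices induce a tournament with a source.
This probability may tend to one as $k$ grows even if $\tau_3$ is arbitrarily close to $3/4$:
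let a small transitive tournament dominate a regular one.

To state our result, we define a tournamenton $W_h$ for every $h\in[0,1/2]$.
The edge between $u$ and $v$, where $0\le u<v\le 1$, is directed from $v$ to $u$ if
\[v>\max\{u,h\}+1/2,\]
and from $u$ to $v$ otherwise.
So, $W_0$ is the limit of the carousel tournaments and $W_{1/2}$ is the limit of the transitive tournaments.
We also set
\[F_k(h)=\left(\frac12+h\right)^k-\left(\frac12-h\right)^k+\frac{k(1-2h)}{2^{k-1}}.\]
Our main result, which combines Lemma~\ref{lm:Wh} with Theorems~\ref{thm:upper} and~\ref{thm:unique}, reads as follows.

\begin{theorem}
\label{thm:main}
Let $W$ be a tournamenton and let $h\in[0,1/2]$ be given by $\tau_3(W)=3/4+2h^3$. Then
\[\tau_k(W)\le F_k(h)\]
for every $k\ge 4$.
The tournamenton $W_h$ attains the bound for every $k$.
Moreover, if $\tau_k(W)=F_k(h)$ for some $k\ge 5$,
then every tournament has the same density in $W$ as in $W_h$.
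\end{theorem}

\noindent Thus, the upper boundary of the region of feasible pairs $(\tau_3,\tau_k)$ is determined for every $k$.
Since $F_4(h)=1/2+4h^3$, the case $k=4$ is Theorem~\ref{thm:four}.
For $k\ge 5$, the boundary is no longer a line segment and each of its points comes from a single limit.
In particular, each $W_h$ is forced by the two densities $\tau_3$ and $\tau_5$.
The analogy with cliques has a limitation:
for $4\le j<k$, the tournamentons $W_h$ do not always maximize $\tau_k$ subject to a given value of $\tau_j$ (Proposition~\ref{prop:higher}).
We do not solve that problem, nor do we address the lower boundary.

The proof has two steps, which follow the preliminaries in Section~\ref{sec:prelim}.
In Section~\ref{sec:threshold},
we count transitive subtournaments weighted by the amount by which their common out-neighborhood exceeds a threshold, and
we prove an inequality of the Kruskal--Katona type for these counts.
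In Section~\ref{sec:upper},
we bound $\tau_k$ in terms of the weighted counts and
we choose the threshold according to the degree distribution.
The case of equality is treated in Section~\ref{sec:extremal}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the notation and collects three basic tools:
tournament limits, Landau's inequality, and the densities in the tournamentons $W_h$.
We write $a_+$ for $\max\{a,0\}$ and $a_+^j$ for $(a_+)^j$.
Integrals over vertices are taken over $[0,1]$.
A \emph{source} of a tournament is a vertex with no incoming edge, and a \emph{sink} is a vertex with no outgoing edge.

\subsection{Tournament limits}
\label{subsec:lim}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(u,v)+W(v,u)=1$ for all $u$ and $v$.
The $n$-vertex \emph{$W$-random tournament} is obtained by sampling $u_1,\ldots,u_n\in[0,1]$ uniformly and independently, and
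then directing each edge $ij$, $i<j$, from $i$ to $j$ with probability $W(u_i,u_j)$, independently of the other edges.
The \emph{density} $t(T,W)$ of a labeled $n$-vertex tournament $T$ is the probability that the outcome is $T$.
A sequence of tournaments with orders tending to infinity \emph{converges} to $W$
if, for every $T$, the probability that a random injection from $V(T)$ to a member of the sequence is a homomorphism tends to $t(T,W)$.
The sequence of $W$-random tournaments converges to $W$ with probability one.
Further background can be found in~\cite{Lov12,Tho18}.

If $T_k$ is the transitive $k$-vertex tournament, then $\tau_k(W)=k!\,t(T_k,W)$.
The \emph{out-degree} of $u$ is $d(u)=\int W(u,v)\dd v$, and we set $X(u)=d(u)-1/2$.
The $k$-vertex $W$-random tournament has a source with probability $k\int d(u)^{k-1}\dd u$.
As a triple is transitive exactly if it has a source, we have
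\begin{equation}
\int X(u)\dd u=0\qquad\mbox{and}\qquad\tau_3(W)=\frac34+3\int X(u)^2\dd u.
\label{eq:variance}
\end{equation}

\subsection{Weights and Landau's inequality}
\label{subsec:weights}

Our inductive arguments pass from a tournamenton $W$ to out-neighborhoods of its vertices, and we represent these by weights.
A \emph{weight} is a bounded measurable function $f:[0,1]\to[0,\infty)$, and its \emph{size} is $|f|=\int f(u)\dd u$.
The \emph{out-neighborhood} of $u$ in $f$ is the weight $f_u(v)=f(v)W(u,v)$.
We abbreviate $(f_u)_v$ to $f_{uv}$, and we write $\one$ for the weight identically equal to one.
Set $Z_1(f)=|f|$ and
\[Z_k(f)=k\int f(u)Z_{k-1}(f_u)\dd u\]
for $k\ge 2$. Then $Z_2(f)=|f|^2$ and $Z_k(\one)=\tau_k(W)$.

The next lemma is a weighted form of Landau's condition on score sequences~\cite{Lan53};
see~\cite{Tho16} for the setting of limits. We include the short proof.

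\begin{lemma}
\label{lm:landau}
If $f$ is a weight and $\psi$ is a continuous convex function on $[0,|f|]$, then
\[\int f(u)\psi(|f_u|)\dd u\le\int_0^{|f|}\psi(s)\dd s.\]
\end{lemma}

\begin{proof}
Let $m=|f|$. Since $\int f(u)|f_u|\dd u=m^2/2$, the two sides are equal when $\psi$ is affine.
Suppose that $\psi(s)=(s-c)_+$ for some $c\in[0,m]$.
Let $U$ be the set of all $u$ with $|f_u|>c$ and let $\eta=\int_U f(u)\dd u$. The left side equals
\[\int_U f(u)|f_u|\dd u-c\eta\le\frac{\eta^2}{2}+\eta(m-\eta)-c\eta\le\frac{(m-c)^2}{2},\]
as required.
Every continuous convex function is a uniform limit of sums of an affine function and
non-negative multiples of functions $(s-c)_+$, and the lemma follows.
\end{proof}

\subsection{The tournamentons $W_h$}
\label{subsec:Wh}

Let $\nu_h$ be the probability measure that is the sum of the Lebesgue measure on $[-h,h]$ and an atom of mass $1-2h$ at zero.
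Its mean is zero, its second moment is $2h^3/3$, and
\begin{equation}
F_k(h)=k\int(1/2+\xi)^{k-1}\dd\nu_h(\xi).
\label{eq:Fk}
\end{equation}
If $[0,1]$ is viewed as a circle,
then the out-neighborhood of $u$ in $W_h$ is the arc of length $1/2+X_h(u)$ that starts at $u$, where
\begin{equation}
X_h(u)=\begin{cases}
h-u & \mbox{if $0\le u\le h$,}\\
1/2-u & \mbox{if $1/2\le u\le 1/2+h$,}\\
0 & \mbox{otherwise.}
\end{cases}
\label{eq:Xh}
\end{equation}
In particular, the distribution of $X_h$ is $\nu_h$.

\begin{lemma}
\label{lm:Wh}
It holds that $\tau_k(W_h)=F_k(h)$ for every $k\ge 3$ and $h\in[0,1/2]$. In particular, $\tau_3(W_h)=3/4+2h^3$.
\end{lemma}

\begin{proof}
All edges inside $[0,1/2+h]$, and all edges inside an interval of length at most $1/2$, are directed from the smaller vertex to the larger one.
This shows that the out-neighborhood of each $u\le 1/2+h$ is transitive.
If $u>1/2+h$, then its out-neighborhood consists of the transitive intervals $(u,1]$ and $[0,u-1/2)$, and
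all edges between them leave the first one. So, it is transitive too.
Hence, with probability one, a $W_h$-random tournament is transitive if and only if it has a source, and
the lemma follows from~\eqref{eq:Fk}.
\end{proof}

\section{Counting above a threshold}
\label{sec:threshold}

Fix a tournamenton $W$ and a \emph{threshold} $\theta\ge 0$.
For a weight $f$, we define
\[Y_2(f)=(|f|-\theta)_+^2\qquad\mbox{and}\qquad Y_j(f)=j\int f(u)Y_{j-1}(f_u)\dd u\quad\mbox{for $j\ge 3$.}\]
If $W$ is transitive, then $Y_j(f)=(|f|-\theta)_+^j$.
The aim of this section is the following theorem.

\begin{theorem}
\label{thm:threshold}
It holds that $Y_j(f)\le Y_3(f)^{j/3}$ for every threshold $\theta\ge 0$, every weight $f$ and every $j\ge 3$.
\end{theorem}

For $\theta=0$, we have $Y_j=Z_j$ and the theorem follows from the Kruskal--Katona Theorem.
For $\theta>0$, the quantities $Y_j(f)$ do not come with a hereditary family of sets that they would count, and we argue directly.
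As in Keevash's proof~\cite{Kee08} of Lov\'asz's version of the Kruskal--Katona Theorem, we use induction through the neighborhoods of vertices.

For the next three lemmas, fix a weight $f$ with $Y_3(f)=1$ and set
\[x(u)=(|f_u|-\theta)_+,\qquad z(u,v)=(|f_{uv}|-\theta)_+,\qquad\rho(u)=Y_3(f_u)^{1/3}.\]
We will show that $\int f(u)\rho(u)^j\dd u\le 1/(j+1)$ for every $j\ge 3$.
The definitions give
\begin{equation}
z(u,v)\le\min\{x(u),x(v)\}\qquad\mbox{and}\qquad\int f_u(v)z(u,v)^2\dd v=\frac{\rho(u)^3}{3}.
\label{eq:z}
\end{equation}
If $\psi$ is a non-decreasing convex function on $[0,\infty)$ with $\psi(0)=0$,
then Lemma~\ref{lm:landau}, applied to the weight $f_u$ and the function $\psi((s-\theta)_+)$, yields
\begin{equation}
\int f_u(v)\psi(z(u,v))\dd v\le\int_0^{x(u)}\psi(s)\dd s.
\label{eq:link}
\end{equation}
Finally, let $g$ be the weight $g(u)=f(u)x(u)^2$, whose size is $Y_3(f)/3=1/3$.
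From~\eqref{eq:z}, and from~\eqref{eq:link} with $\psi(s)=s^2$, we get
\begin{equation}
\rho(u)^3\le 3|g_u|\le 1\qquad\mbox{and}\qquad\rho(u)\le x(u).
\label{eq:rho}
\end{equation}

For large exponents, it is enough to apply Landau's inequality to the weight $g$.

\begin{lemma}
\label{lm:large}
If $j\ge 5$, then $\int f(u)\rho(u)^j\dd u\le 1/(j+1)$.
\end{lemma}

\begin{proof}
The function $(3s)^{(j-2)/3}$ is convex. By~\eqref{eq:rho} and Lemma~\ref{lm:landau},
\[\int f(u)\rho(u)^j\dd u\le\int g(u)(3|g_u|)^{(j-2)/3}\dd u\le\int_0^{1/3}(3s)^{(j-2)/3}\dd s=\frac{1}{j+1}.\qedhere\]
\end{proof}

The function just used is concave for $j=3$ and $j=4$.
In these cases, we instead count the edges of $W$ with a suitable symmetric weight in two ways.
Let $\gamma=j-2\in\{1,2\}$ and define
\[\kappa(s)=\begin{cases}3(1-s^\gamma)/(1-s^3) & \mbox{if $0\le s<1$,}\\ \gamma & \mbox{if $s\ge 1$,}\end{cases}
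\qquad\alpha(s)=s^2\kappa(s),\qquad A(t)=\int_0^t\alpha(s)\dd s.\]
With $q=1+s+s^2$, the following holds for $s\in[0,1]$:
\begin{align*}
\gamma=1:\quad & \kappa=\frac3q, && \alpha'=\frac{3(2s+s^2)}{q^2}, && \alpha''=\frac{6(1-3s^2-s^3)}{q^3},\\
\gamma=2:\quad & \kappa=\frac{3(1+s)}{q}=3-\frac{3s^2}{q}, && \alpha'=3-\frac{3(1-s^2)}{q^2}, && \alpha''=\frac{6(1+3s-s^3)}{q^3}.
\end{align*}
In both cases, $\kappa$ is continuous and decreases from $3$ to $\gamma$ on $[0,1]$,
the function $\alpha$ is non-decreasing on $[0,\infty)$, and $\alpha''\le 2\kappa$ on $[0,1]$.
For $\gamma=2$, the last claim follows from $(1+s)q^2\ge(1+s)^3\ge 1+3s$.

The next lemma bounds the contribution of a single vertex.

\begin{lemma}
\label{lm:vertex}
Let $\gamma\in\{1,2\}$, and set $L(u)=\int f_u(v)\alpha(z(u,v))\dd v$ and $\bar x(u)=\min\{x(u),1\}$.
Then every $u\in[0,1]$ satisfies
\[x(u)^2\Bigl(L(u)+\bar x(u)^\gamma-A(\bar x(u))\Bigr)\ge\rho(u)^{\gamma+2}.\]
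\end{lemma}

\begin{proof}
Fix $u$, omit it from the notation, and let $E$ be the left side of the inequality.
We first show that every $t\in[0,\bar x]$ satisfies
\begin{equation}
L\ge\frac{\kappa(t)}{3}\left(\rho^3+t^3-x^3\right)+A(\bar x)-A(t)+\gamma(x-\bar x).
\label{eq:L}
\end{equation}
Let $\psi(s)=0$ for $s\le t$ and $\psi(s)=\kappa(t)s^2-\alpha(\min\{s,1\})$ for $s\ge t$.
This function is continuous.
Its second derivative is at least $2\kappa(t)-2\kappa(s)\ge 0$ on $(t,1)$ and it is positive on $(1,\infty)$.
Its first derivative does not drop at $t$, since $\kappa$ is non-increasing, or at $1$, since $\alpha$ is non-decreasing.
So, $\psi$ is convex and non-decreasing.
The same monotonicity properties give $\alpha(s)\ge\kappa(t)s^2-\psi(s)$ for all $s\ge 0$.
By~\eqref{eq:z} and~\eqref{eq:link}, we obtain $L\ge\kappa(t)\rho^3/3-\int_0^x\psi(s)\dd s$, which is~\eqref{eq:L}.

Suppose that $x\le 1$. Using~\eqref{eq:L} with $t=0$, and then $\rho\le x\le 1$, we get
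\[E\ge x^{\gamma+2}-x^2(x^3-\rho^3)\ge x^{\gamma+2}-x^{\gamma-1}(x^3-\rho^3)=x^{\gamma-1}\rho^3\ge\rho^{\gamma+2}.\]

From now on, let $x>1$, and recall that $\rho\le 1$.
On $[0,1]$, we have $\kappa(s)\le 3-2s$ if $\gamma=1$, and $\kappa(s)\le 3-s^2$ if $\gamma=2$. Hence,
\begin{equation}
A(t)\le t^3(1-t/2)\mbox{ for $t\in[0,1]$ if $\gamma=1$,}\qquad A(1)\le 4/5\mbox{ if $\gamma=2$.}
\label{eq:A}
\end{equation}
Since $\kappa\ge\gamma$, it holds that $L\ge\gamma\rho^3/3$.
So, $E/x^2$ is at least $1/2+\rho^3/3$ if $\gamma=1$, and at least $1/5+2\rho^3/3$ if $\gamma=2$.
Both expressions are at least $5\rho^3/6$, and they are at least $\rho^3$ when $\rho^3\le 3/5$.
It follows that $E\ge\rho^3\ge\rho^{\gamma+2}$ unless
\[1<x^2<6/5\qquad\mbox{and}\qquad 3/5<\rho^3\le 1,\]
which we assume for the rest of the proof.

If $\gamma=1$, let $t=(x^3-\rho^3)^{1/3}$. Note that $t<1$ and $x^2\le x^3\le 1+t^3$.
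Since $t^2(2-t)\le 1$, we have $(1+t^3)(1-t/2)\le 1$. Therefore, \eqref{eq:L} and~\eqref{eq:A} give
\[E\ge x^2(x-A(t))\ge x^3-t^3(1+t^3)(1-t/2)\ge x^3-t^3=\rho^3.\]

If $\gamma=2$, we use~\eqref{eq:L} with $t=0$. The function $2x^3-x^5$ increases for $1\le x^2\le 6/5$, and so
\[E\ge 2x^3-x^5-x^2(1-\rho^3)\ge 1-\frac65(1-\rho^3).\]
This is at least $\rho^4$, because
\[1-\rho^4=(1-\rho^3)\left(1+\frac{\rho^3}{1+\rho+\rho^2}\right)\ge\frac65(1-\rho^3).\qedhere\]
\end{proof}

We can now handle the two remaining exponents.

\begin{lemma}
\label{lm:small}
If $j\in\{3,4\}$, then $\int f(u)\rho(u)^j\dd u\le 1/(j+1)$.
\end{lemma}

\begin{proof}
Let $\gamma=j-2$ and $m(u,v)=\min\{x(u),x(v)\}$.
By~\eqref{eq:z} and the monotonicity of $\alpha$,
\[\alpha(z(u,v))\le\alpha(m(u,v))\le x(v)^2\kappa(m(u,v)).\]
For $t\in[0,1]$, let $S(t)$ be the integral of $g$ over the set of all $u$ with $x(u)>t$.
Using $W(u,v)+W(v,u)=1$, $\kappa(0)=3$ and $|g|=1/3$, we obtain
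\begin{align*}
\int g(u)L(u)\dd u
&\le\iint g(u)g(v)W(u,v)\kappa(m(u,v))\dd u\dd v\\
&=\frac12\iint g(u)g(v)\kappa(m(u,v))\dd u\dd v
=\frac16-\frac12\int_0^1|\kappa'(t)|S(t)^2\dd t.
\end{align*}
Let $S_0(t)=(1-t^3)/3$. Since $S^2\ge 2SS_0-S_0^2$, it follows that
\begin{equation}
\int g(u)L(u)\dd u+\int_0^1|\kappa'(t)|S(t)S_0(t)\dd t\le\frac16+\frac12\int_0^1|\kappa'(t)|S_0(t)^2\dd t.
\label{eq:double}
\end{equation}
We have $\kappa(t)S_0(t)=1-t^\gamma$ and $S_0'(t)=-t^2$. Integration by parts gives, for every $s\in[0,1]$,
\[\int_0^s|\kappa'(t)|S_0(t)\dd t=s^\gamma-A(s),\]
and also
\[\frac12\int_0^1|\kappa'(t)|S_0(t)^2\dd t=\frac16-\int_0^1t^2(1-t^\gamma)\dd t=\frac{1}{j+1}-\frac16.\]
After changing the order of integration in its second term, the inequality~\eqref{eq:double} becomes
\[\int f(u)x(u)^2\Bigl(L(u)+\bar x(u)^\gamma-A(\bar x(u))\Bigr)\dd u\le\frac{1}{j+1},\]
and Lemma~\ref{lm:vertex} finishes the proof.
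\end{proof}

The theorem stated at the beginning of the section follows by induction.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The case $j=3$ is trivial. Assume that the statement holds for some $j\ge 3$, for all weights and thresholds, and consider a weight $f$.
If $Y_3(f)=0$, then $Y_3(f_u)=0$ for every $u$, since $f_u\le f$, and so $Y_{j+1}(f)=0$ by the induction hypothesis.
Multiplying both $f$ and $\theta$ by $c>0$ multiplies each $Y_i(f)$ by $c^i$.
Hence, we may assume that $Y_3(f)=1$. The induction hypothesis and Lemmas~\ref{lm:large} and~\ref{lm:small} yield
\[Y_{j+1}(f)=(j+1)\int f(u)Y_j(f_u)\dd u\le(j+1)\int f(u)\rho(u)^j\dd u\le 1.\qedhere\]
\end{proof}

\section{Upper bound on the density}
\label{sec:upper}

Here we prove the inequality in Theorem~\ref{thm:main} and we find the degree distribution in the case of equality.
In view of Theorem~\ref{thm:four}, it is enough to consider $k\ge 5$.

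\begin{theorem}
\label{thm:upper}
Let $k\ge 5$ and let $W$ be a tournamenton with $\tau_3(W)=3/4+2h^3$.
Then $\tau_k(W)\le F_k(h)$, and equality implies that the distribution of $X$ is $\nu_h$.
\end{theorem}

We first relate the quantities $Z_k$ and $Y_j$.
For a threshold $\theta>0$ and $k\ge 2$, let
\begin{equation}
P_k(s)=s^k-\sum_{j=3}^k\binom kj\theta^{k-j}(s-\theta)_+^j.
\label{eq:P}
\end{equation}
In words, $P_k(s)$ equals $s^k$ up to $\theta$, and beyond $\theta$ it continues as the quadratic Taylor polynomial of $s^k$ at $\theta$.

\begin{lemma}
\label{lm:expand}
For every tournamenton, every threshold $\theta>0$, every weight $f$ and every $k\ge 2$,
\[Z_k(f)\le P_k(|f|)+\sum_{j=3}^k\binom kj\theta^{k-j}Y_j(f).\]
If $k\ge 3$, then also
\begin{equation}
Z_k(f)\le k\int f(u)P_{k-1}(|f_u|)\dd u+\sum_{j=4}^k\binom kj\theta^{k-j}Y_j(f).
\label{eq:expand}
\end{equation}
\end{lemma}

\begin{proof}
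We use induction on $k$. For $k=2$, both sides of the first inequality equal $|f|^2$.
Let $k\ge 3$. Apply the first inequality for $k-1$ to each weight $f_u$, multiply it by $kf(u)$ and integrate.
Since $\frac{k}{j+1}\binom{k-1}{j}=\binom{k}{j+1}$, the result is~\eqref{eq:expand}.
Next, \eqref{eq:P} implies
\[kP_{k-1}(s)=P_k'(s)+3\binom k3\theta^{k-3}(s-\theta)_+^2.\]
The function $P_k'$ is $ks^{k-1}$ continued beyond $\theta$ by its tangent line, so it is convex. By Lemma~\ref{lm:landau},
\[k\int f(u)P_{k-1}(|f_u|)\dd u\le P_k(|f|)+\binom k3\theta^{k-3}Y_3(f),\]
and the first inequality for $k$ follows from~\eqref{eq:expand}.
\end{proof}

Fix $k$, $W$ and $h$ as in Theorem~\ref{thm:upper}.
By~\eqref{eq:variance}, the distribution of $X$ has the same first two moments as $\nu_h$.
We compare the tails of the two distributions by means of the continuous functions
\[G_\pm(s)=\int(\pm X(u)-s)_+^2\dd u-\frac{(h-s)_+^3}{3},\qquad s\in[0,1/2].\]
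The subtracted term equals $\int(\pm\xi-s)_+^2\dd\nu_h(\xi)$. Observe that
\begin{equation}
G_+(0)+G_-(0)=0\qquad\mbox{and}\qquad G_+(1/2)=G_-(1/2)=0.
\label{eq:G}
\end{equation}
We further define
\[R_\pm(\sigma)=\int_0^\sigma(1/2+s)^{k-4}G_\pm(s)\dd s\qquad\mbox{and}\qquad Q_\pm=\int_0^{1/2}(1/2-s)^{k-4}G_\pm(s)\dd s.\]
Each point at which $G_+$ or $G_-$ is non-positive provides a bound on $\tau_k(W)$.

\begin{lemma}
\label{lm:compare}
If $\sigma\in[0,1/2]$ and $G_+(\sigma)\le 0$, then
\[\tau_k(W)-F_k(h)\le 12\binom k4\bigl(R_+(\sigma)-Q_-\bigr).\]
The same holds with the subscripts $+$ and $-$ exchanged.
\end{lemma}

\begin{proof}
Use the threshold $\theta=1/2+\sigma$ and let $\Phi(\xi)=kP_{k-1}(1/2+\xi)$.
The assumption $G_+(\sigma)\le 0$ says that $Y_3(\one)\le(h-\sigma)_+^3$.
So, Theorem~\ref{thm:threshold} and~\eqref{eq:expand} give
\[\tau_k(W)\le\int\Phi(X(u))\dd u+\sum_{j=4}^k\binom kj\theta^{k-j}(h-\sigma)_+^j.\]
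On the other hand, \eqref{eq:Fk} and~\eqref{eq:P} imply
\[F_k(h)=\int\Phi(\xi)\dd\nu_h(\xi)+\sum_{j=4}^k\binom kj\theta^{k-j}(h-\sigma)_+^j.\]
It remains to compare the two integrals of $\Phi$.
The function $\Phi''$ is Lipschitz continuous on $[-1/2,1/2]$, and
$\Phi'''(\xi)$ equals $24\binom k4(1/2+\xi)^{k-4}$ for $\xi<\sigma$ and zero for $\xi>\sigma$.
By Taylor's formula at zero, $\Phi(\xi)$ is the sum of a quadratic polynomial and
\[12\binom k4\left(\int_0^\sigma(1/2+s)^{k-4}(\xi-s)_+^2\dd s-\int_0^{1/2}(1/2-s)^{k-4}(-\xi-s)_+^2\dd s\right).\]
The quadratic polynomial contributes equally to both integrals.
Hence, their difference is $12\binom k4(R_+(\sigma)-Q_-)$.

Reversing all edges, i.e., replacing $W$ with $1-W$, preserves $\tau_3$ and $\tau_k$ and changes the sign of $X$.
This proves the second statement.
\end{proof}

To finish, we select the best of these bounds.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
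Let $M$ be the minimum of $R_\epsilon(\sigma)$ over all signs $\epsilon\in\{+,-\}$ and all $\sigma\in[0,1/2]$ with $G_\epsilon(\sigma)\le 0$.
By~\eqref{eq:G} and continuity, the minimum exists and $M\le 0$.

We claim that $R_\epsilon(\sigma)\ge M$ for both signs and all $\sigma\in[0,1/2]$.
Let $\sigma'$ be the largest point of $[0,\sigma]$ with $G_\epsilon(\sigma')\le 0$, and let $\sigma'=0$ if there is no such point.
Then $G_\epsilon$ is positive on $(\sigma',\sigma]$, and so $R_\epsilon(\sigma)\ge R_\epsilon(\sigma')\ge M$.

The function
\[r(s)=\left(\frac{1-2s}{1+2s}\right)^{k-4}\]
decreases from $1$ to $0$ on $[0,1/2]$ and its derivative is negative on $(0,1/2)$.
Integrating by parts, we get
\begin{equation}
Q_\epsilon=\int_0^{1/2}r(s)R_\epsilon'(s)\dd s=\int_0^{1/2}|r'(s)|R_\epsilon(s)\dd s\ge M.
\label{eq:Q}
\end{equation}
Equality in~\eqref{eq:Q} requires $R_\epsilon$ to be identically equal to $M$.
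As $R_\epsilon(0)=0$, this means that $M=0$ and $G_\epsilon$ is identically zero.

By symmetry, we may assume that $M$ is attained with the sign $+$.
Lemma~\ref{lm:compare} and~\eqref{eq:Q} then give
\[\tau_k(W)-F_k(h)\le 12\binom k4(M-Q_-)\le 0.\]

Suppose that $\tau_k(W)=F_k(h)$. Then $Q_-=M$, so $M=0$ and $G_-$ is identically zero.
Consequently, $M$ is also attained with the sign $-$, and the same argument shows that $G_+$ is identically zero.
Differentiating $G_+$ and $G_-$ twice, we see that
each of the sets $\{X>s\}$ and $\{X<-s\}$ has measure $(h-s)_+$ for almost every $s\in[0,1/2]$.
Thus, the distribution of $X$ is $\nu_h$.
\end{proof}

\section{Extremal tournamentons}
\label{sec:extremal}

The last part of Theorem~\ref{thm:main} to be proven is the uniqueness of the extremal limit.
We need a known description of locally transitive tournaments, due to Brouwer~\cite{Bro80}; see also~\cite{Cor18}.

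\begin{proposition}
\label{prop:round}
The vertices of a locally transitive $n$-vertex tournament can be labeled $v_0,\ldots,v_{n-1}$ so that
the out-neighbors of each $v_i$ are $v_{i+1},\ldots,v_{i+d_i}$,
where $d_i$ is the out-degree of $v_i$ and the indices are taken modulo $n$.
\end{proposition}

Coregliano~\cite{Cor18} used this description to show that $W_0$ is the only regular locally transitive limit.
The second half of the next proof extends his argument.

\begin{theorem}
\label{thm:unique}
Let $k\ge 5$ and let $W$ be a tournamenton with $\tau_3(W)=3/4+2h^3$ and $\tau_k(W)=F_k(h)$.
Then $t(T,W)=t(T,W_h)$ for every tournament $T$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper} and~\eqref{eq:Fk}, we have $\tau_k(W)=k\int d(u)^{k-1}\dd u$.
So, the probability that the $k$-vertex $W$-random tournament has a source and is not transitive is zero.
Let
\[c(u)=\iiint W(u,v)W(u,v')W(u,v'')W(v,v')W(v',v'')W(v'',v)\dd v\dd v'\dd v''.\]
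It follows that $\int c(u)d(u)^{k-4}\dd u=0$. Since $c(u)\le d(u)^3$, the function $c$ is zero almost everywhere.
Hence, with probability one, no out-neighborhood in a $W$-random tournament contains a cyclic triangle.
The same applies to in-neighborhoods, by reversing the edges.
We can therefore fix locally transitive $n$-vertex tournaments $S_n$ that converge to $W$.

The moments of the normalized out-degrees in $S_n$ converge to those of $d$, and so their distribution converges weakly to that of $d$.
As $X$ has the distribution $\nu_h$, the maximum out-degree $\Delta$ of $S_n$ is at least $(1/2+h-o(1))n$.
Label the vertices of $S_n$ as in Proposition~\ref{prop:round}, with $d_0=\Delta$.
If $1\le i<j\le\Delta$, then the edge $v_iv_j$ is directed from $v_i$ to $v_j$,
since otherwise $v_0$ would be an out-neighbor of $v_j$. Thus,
\[\Delta-i\le d_i\le n-1-i\qquad\mbox{for $0\le i\le\Delta$.}\]
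Let $X^{(n)}(u)=d_{\lfloor un\rfloor}/n-1/2$ for $u\in[0,1)$.
Comparing these bounds with~\eqref{eq:Xh}, we find that
$\liminf X^{(n)}(u)X_h(u)\ge X_h(u)^2$ for almost every $u$.
The functions involved are uniformly bounded, and
\[\lim_{n\to\infty}\int X^{(n)}(u)^2\dd u=\frac{2h^3}{3}=\int X_h(u)^2\dd u.\]
By Fatou's Lemma, $\int(X^{(n)}(u)-X_h(u))^2\dd u$ tends to zero.

Both in $S_n$ and in $W_h$, the out-neighborhood of a vertex is the circular arc that starts at the vertex and whose length is its out-degree.
Hence, the step functions given by the adjacency matrices of $S_n$ converge to $W_h$ in the $L^1$-norm.
So, $S_n$ converges to $W_h$ as well as to $W$, and the theorem follows.
\end{proof}

Finally, we show that the triples in Theorem~\ref{thm:main} cannot be replaced with larger transitive tournaments.

\begin{proposition}
\label{prop:higher}
For all $4\le j<k$, there exist $h'\in(0,1/2)$ and a tournamenton $U$ such that
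$\tau_j(U)=\tau_j(W_{h'})$ and $\tau_k(U)>\tau_k(W_{h'})$.
\end{proposition}

\begin{proof}
Let $h=1/2-\varepsilon$ for a small $\varepsilon>0$.
The points $h$, $1/2$ and $1/2+h$ split $[0,1]$ into consecutive intervals $I_1,I_2,I_3,I_4$, of which $I_2$ and $I_4$ have length $\varepsilon$.
Let $U$ be equal to $1/2$ between $I_2$ and $I_4$, and to $W_h$ elsewhere.

Sample $i\ge 4$ vertices. The average of $W_h$ over $I_2\times I_4$ is $1/2$.
So, up to an error $O(\varepsilon^4)$, the difference $\tau_i(U)-\tau_i(W_h)$ comes from the samples that
meet both $I_2$ and $I_4$ and have exactly three vertices in $I_2\cup I_4$.
Such a sample is transitive in exactly two cases:
either its other vertices lie in $I_1$ and all its edges between $I_2$ and $I_4$ leave $I_4$,
or its other vertices lie in $I_3$ and all these edges leave $I_2$.
Each of the two conditions on the edges has probability $1/3$ in $W_h$ and $1/4$ in $U$. Hence,
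\[\tau_i(U)=F_i(h)-\binom i3\cdot 6\varepsilon^3\cdot 2h^{i-3}\cdot\frac1{12}+O(\varepsilon^4)
=F_i(h)-\binom i3 2^{3-i}\varepsilon^3+O(\varepsilon^4).\]
Since $F_i'(1/2)=i(1-2^{2-i})>0$, we can write $\tau_i(U)=F_i(h_i)$ with
\[h_i=h-a_i\varepsilon^3+O(\varepsilon^4),\qquad\mbox{where}\qquad a_i=\frac{(i-1)(i-2)}{3(2^{i-2}-1)}.\]
The sequence $a_i$ is strictly decreasing for $i\ge 4$.
So, $h_j<h_k$ when $\varepsilon$ is small enough, and we can take $h'=h_j$.
\end{proof}

\end{document}
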